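\documentclass[reqno,11pt]{amsart}
\usepackage{geometry,amsmath,amssymb,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand\R{\mathbb{R}}
\newcommand\cN{\mathcal{N}}
\newcommand\cL{\mathcal{L}}
\newcommand\cT{\mathcal{T}}
\newcommand\cG{\mathcal{G}}
\newcommand\eps{\varepsilon}
\newcommand\wh{\widehat}
\newcommand{\jb}[1]{\langle#1\rangle}
\let\Im=\undefined\DeclareMathOperator{\Im}{Im}
\allowdisplaybreaks

\begin{document}

\title[GT at the critical regularity]{On well-posedness for the Gabitov--Turitsyn equation at the critical regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the one-dimensional cubic Gabitov--Turitsyn equation, the averaged model for dispersion-managed optical fibers, with data of infinite mass. We show that $H^{-1/2}$ is the sharp threshold for generic well-posedness. For $-\frac12\le s<0$, every datum in $H^s$ has a global solution, all solutions obey a priori bounds, and the equation defines a continuous flow on an invariant dense $G_\delta$ subset of $H^s$ containing $L^2$. This range includes the critical space, where the cubic NLS exhibits norm inflation, and the proof uses neither smallness nor integrability. For $s<-\frac12$, the data-to-solution map has no continuous extension to any nonzero datum, and the solutions with frequency-truncated data diverge generically. Finally, we prove norm inflation for $s<-1$, where it was previously known for $s<-\frac32$.
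\end{abstract}

\maketitle

\section{Introduction}
\noindent
We study the low-regularity Cauchy problem for the one-dimensional cubic {\em Gabitov--Turitsyn equation}:
\begin{equation}\label{GT}\tag{GT}
iu_t+\gamma\Delta u+\cN(u)=0,\qquad
\cN(u)=\int_0^1e^{-i\sigma\Delta}\Big[|e^{i\sigma\Delta}u|^2e^{i\sigma\Delta}u\Big]d\sigma,\qquad u(0)=u_0.
\end{equation}
Here $u$ is a complex function of $(t,x)\in\R\times\R$ and $\Delta=\partial_x^2$. The net dispersion $\gamma\ne0$ may have either sign. This dimension and this power are the ones that arise in fiber optics \cite{GT,AB}.

The equation conserves the mass $\|u\|_{L^2}^2$ and is globally well-posed in $L^2$; see Choi, Hundertmark, and Lee \cite{CHL}, and see \cite{KM} for other powers and dimensions. The study of rougher data was begun by Kowalski \cite{Kow}. He associated two critical exponents to the equation, which for \eqref{GT} are $s_m=-\frac12$ and $s_i=-\frac32$. He proved that the data-to-solution map is not $C^3$ on $H^s$ for $s<s_m$, and that norm inflation occurs for $s<s_i$. For $-\frac32\le s<0$, this leaves open whether solutions exist, remain bounded, or depend continuously on the data. We know of no earlier positive result for \eqref{GT} below $L^2$.

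We find that the behavior of generic data changes exactly at $s_m$, and that $s_i$ is not the threshold for norm inflation.

\subsection*{Outline of main results}
\begin{enumerate}[(I)]
\item Theorem~\ref{t:exist}: {\em For $s\ge-\frac12$, all data in $H^s$ have global solutions, and norm inflation does not occur.}
\item Theorem~\ref{t:generic}: {\em For $s\ge-\frac12$, \eqref{GT} is globally well-posed on an invariant dense $G_\delta$ subset of $H^s$.}
\item Theorem~\ref{t:sharp}: {\em For $s<-\frac12$, continuous dependence fails at every nonzero datum.}
\item Theorem~\ref{t:inflation}: {\em For $s<-1$, norm inflation occurs.}
\end{enumerate}
We do not prove uniqueness for every datum in $H^s$ when $s<0$, and we do not decide whether norm inflation occurs for $-1\le s<-\frac12$; see Section~\ref{s:open}.

\subsection{At and above the critical regularity}
For $s>-\frac12$, we will see that $\cN$ extends to a continuous map from $H^s$ to distributions. A solution is then any $u\in C_tH^s$ that satisfies \eqref{GT} in the sense of distributions. At $s=-\frac12$, we define $\cN(u)$ only after integration in time, and solutions are required to lie in a space $X\subset C_tH^{-1/2}$; see Definition~\ref{d:sol}. This requirement holds automatically when $s>-\frac12$.

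\begin{theorem}\label{t:exist}
Let $-\frac12\le s<0$ and $u_0\in H^s$. Then \eqref{GT} has a global solution, and every solution belongs to $C_tH^s$. Moreover, there is $\eta_*=\eta_*(\gamma)>0$ such that if $T\ge1$ and the dyadic number $\kappa\ge1$ satisfy
\begin{equation}\label{small}
T\int\frac{|\wh u_0(\xi)|^2}{\kappa+|\xi|}\,d\xi\le\eta_*,
\end{equation}
then every solution obeys
\begin{equation}\label{bound}
\sup_{|t|\le T}\int(\kappa+|\xi|)^{2s}|\wh u(t,\xi)|^2d\xi\lesssim_s\int(\kappa+|\xi|)^{2s}|\wh u_0(\xi)|^2d\xi.
\end{equation}
\end{theorem}

Given any $u_0$ and $T$, condition \eqref{small} holds for all large $\kappa$. For small data and $T=1$ we may take $\kappa=1$, which rules out norm inflation. For $s>-\frac12$, the smallest admissible $\kappa$ gives
\[
\|u(t)\|_{H^s}\lesssim_s\big(1+\jb{t}\|u_0\|_{H^s}^2\big)^{\frac{|s|}{1+2s}}\|u_0\|_{H^s}.
\]

In the next statement, $\Pi_K$ is the sharp projection to frequencies $|\xi|\le K$.

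\begin{theorem}\label{t:generic}
There is a set $\cG$ with $L^2\subset\cG\subset H^{-1/2}$ such that the following hold for every $-\frac12\le s<0$.
\begin{enumerate}[\upshape(a)]
\item $\cG\cap H^s$ is a dense $G_\delta$ subset of $H^s$.
\item Each $u_0\in\cG$ has exactly one solution $S(t)u_0$, and $S(t)u_0\in\cG$ for all $t\in\R$.
\item Suppose that $u_0\in\cG\cap H^s$ and that $u_n$ are any global solutions with $u_n(0)\to u_0$ in $H^s$. Then $u_n\to S(\cdot)u_0$ in $C([-T,T];H^s)$ for every $T>0$.
\item If $s>-\frac12$, then $\cG$ contains every $u_0\in H^s$ for which
\begin{equation}\label{yud}
\liminf_{K\to\infty}\frac{\|\Pi_Ku_0\|_{L^2}^2}{\log K}<\infty.
\end{equation}
\end{enumerate}
\end{theorem}

Thus $S(t)$ is a one-parameter group of homeomorphisms of $\cG\cap H^s$. Note that in (c) the perturbed data need not lie in $\cG$. Part (d) covers, for example, all data in the Besov space $B^0_{2,\infty}$.

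It is instructive to compare with the cubic NLS, which formally corresponds to replacing $d\sigma$ by a point mass. For that equation, Christ, Colliander, and Tao \cite{CCT} and Koch and Tataru \cite{KT1,KT2} obtained a priori bounds and weak solutions without using integrability, down to $s=-\frac14$. Harrop-Griffiths, Killip, and Vi\c{s}an \cite{HKV} proved well-posedness for $s>-\frac12$ using complete integrability. In $H^{-1/2}$ itself, norm inflation occurs \cite{Kis,Oh}. For a class of non-integrable defocusing cubic flows, Ifrim, Martinez, and Tataru \cite{IMT} recently obtained global dispersive bounds for data that are small in negative Sobolev spaces.

The reason that \eqref{GT} reaches the endpoint is the following. Averaging in $\sigma$ divides each four-wave interaction by its resonance function. For NLS, the same gain requires a normal form transformation, which produces terms of higher order. Here it produces none, and the flux of mass past a given frequency can be estimated directly. Estimates at a fixed time suffice for $s>-\frac12$, but diverge logarithmically at the endpoint. We remove this divergence by using the net dispersion on time intervals whose length depends on the frequency.

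Several of our tools have a long history. Short-time spaces come from \cite{CCT,KT1,IKT}, symmetrized energy multipliers from \cite{CKSTT,KT1}, and a large frequency parameter $\kappa$ is used as in \cite{KVZ}. Our compactness argument uses a splitting of Brezis--Lieb type \cite{BL}. The passage from compactness and uniqueness on a dense set to generic uniqueness goes back to Orlicz \cite{Orl}; a version for PDE due to Saint-Raymond is recorded in \cite[\S5]{DS}. The proof of (d) is in the spirit of Yudovich \cite{Yud}.

\subsection{Below the critical regularity}
The range of $s$ in Theorem~\ref{t:generic} cannot be enlarged, even if one asks only for convergence of solutions as distributions. We say that a sequence converges in $C([0,T];\mathcal D')$ if its pairing with each $\phi\in C_c^\infty(\R)$ converges uniformly on $[0,T]$.

\begin{theorem}\label{t:sharp}
Let $s<-\frac12$.
\begin{enumerate}[\upshape(a)]
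\item For every nonzero $u_0\in H^s$ and every $T>0$, there are Schwartz functions $f_n\to u_0$ in $H^s$ such that $S(\cdot)f_n$ does not converge in $C([0,T];\mathcal D')$.
\item For all $u_0$ in a dense $G_\delta$ subset of $H^s$ and every $T>0$, the solutions $S(\cdot)\Pi_Ku_0$ do not converge in $C([0,T];\mathcal D')$ as $K\to\infty$.
\end{enumerate}
\end{theorem}

The proof uses a long high-frequency pulse, which is small in $H^s$ but rotates the phase of the low frequencies by an amount of order one. Related phase effects cause instability and non-existence for NLS; see \cite{CDS,GO}.

A short high-frequency pulse can do more: it can scatter mass to low frequencies. This gives our last result, which improves \cite[Theorem 1.4 and \S5]{Kow} by half a derivative.

\begin{theorem}\label{t:inflation}
Let $s<-1$. For every $\eps>0$ there are $u_0\in H^\infty$ and $t\in(0,\eps)$ such that $\|u_0\|_{H^s}<\eps$ and $\|S(t)u_0\|_{H^s}>\eps^{-1}$.
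\end{theorem}

As in \cite{BT,Kis,Oh,Kow}, the growth comes from the first Picard iterate. We use a different interaction from \cite{Kow}, and we sum the Picard series in a weighted Fourier--Lebesgue space in place of $L^2$.

\subsection{Connection to fiber-optics}
In the optical setting, a channel of energy $M$ at frequency offset $N$ shifts the phase of the central channel, through cross-phase modulation, at a rate of order $M/N$. The square of the $H^{-1/2}$ norm is the sum of these rates over all channels. This is the physical meaning of the threshold found above.

Other dispersion maps, and fibers with loss and amplification, replace $\mathbf 1_{[0,1]}d\sigma$ by a weight $\psi(\sigma)d\sigma$; see \cite{CHL,CKL}. If $\psi$ is real, compactly supported, and of bounded variation, then \eqref{m}--\eqref{L2} below remain valid up to constants. The proofs of Theorems~\ref{t:exist} and~\ref{t:generic} then apply without change.

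\subsection*{Notation}
We write $A\lesssim B$ for $A\le CB$, where $C$ may depend on $\gamma$. In Sections~\ref{s:prelim}--\ref{s:generic}, the letters $K,N,R,\kappa$ denote dyadic numbers $1,2,4,\dots$, and sums over them are dyadic. The Fourier transform is unitary, $\|\cdot\|_p$ is the norm of $L^p(\R)$, and $\jb{f,g}=\int f\bar g$. We set $\cL=i\partial_t+\gamma\Delta$. For $s<0$, summing a geometric series gives
\begin{equation}\label{equiv}
\sum_{K\ge R}K^{2s}\|\Pi_Kf\|_2^2\sim_s\int(R+|\xi|)^{2s}|\wh f(\xi)|^2d\xi .
\end{equation}

\section{Preliminaries and linear theory}\label{s:prelim}
For a bounded measurable symbol $B(\xi_1,\xi_2,\xi_3)$, define
\[
\wh{\cT_B(f_1,f_2,f_3)}(\xi)=\frac1{2\pi}\iint B\,\wh f_1(\xi_1)\overline{\wh f_2(\xi_2)}\wh f_3(\xi_3)\,d\xi_1d\xi_3,\qquad \xi=\xi_1-\xi_2+\xi_3,
\]
and write $\cT_B(f)=\cT_B(f,f,f)$. The trilinear operator $\cN(f_1,f_2,f_3)$ associated with \eqref{GT} has symbol $m(\Omega)=\int_0^1e^{i\sigma\Omega}d\sigma$, where
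\begin{equation}\label{Omega}
\Omega=\xi^2-\xi_1^2+\xi_2^2-\xi_3^2=2(\xi-\xi_1)(\xi-\xi_3)=2(\xi_3-\xi_2)(\xi_1-\xi_2).
\end{equation}
Clearly,
\begin{equation}\label{m}
|m(\Omega)|\le\min\{1,2/|\Omega|\}\qquad\text{and}\qquad m(-\Omega)=\overline{m(\Omega)}.
\end{equation}

We use the Strichartz estimates
\begin{equation}\label{Str}
\|e^{i\sigma\Delta}f\|_{L^4([0,1]\times\R)}+\|e^{i\sigma\Delta}f\|_{L^6([0,1]\times\R)}\lesssim\|f\|_2,
\end{equation}
and the bilinear estimate (see \cite{OT,HL})
\begin{equation}\label{bil}
\|e^{i\sigma\Delta}f\cdot e^{i\sigma\Delta}g\|_{L^2(\R\times\R)}\lesssim\operatorname{dist}(\operatorname{supp}\wh f,\operatorname{supp}\wh g)^{-1/2}\|f\|_2\|g\|_2 .
\end{equation}
The $L^6$ estimate gives
\begin{equation}\label{L2}
\|\cN(f_1,f_2,f_3)\|_2\lesssim\|f_1\|_2\|f_2\|_2\|f_3\|_2 .
\end{equation}
Together with conservation of mass, this yields the global continuous flow $S(t)$ on $L^2$ and uniqueness in $L^\infty_tL^2$. By the Leibniz rule and Gronwall's inequality, this flow preserves $H^1$.

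Let $I$ be a compact interval. Consider $u:I\to H^{-1/2}$ such that each $\Pi_Ku$ is absolutely continuous with values in $L^2$. We define
\[
\|u\|_K=\sup_{t\in I}\|\Pi_Ku(t)\|_2+\sup_{J\subset I,\ |J|\le1/K}\|\Pi_K\cL u\|_{L^1(J;L^2)},
\]
where $J$ ranges over intervals, and
\[
\beta_K=K^{-1/2}\|u\|_K,\qquad
\beta_K^*=\sum_{N\ge K}\big(\tfrac KN\big)^{1/2}\beta_N,\qquad
\eps_K=\Big(\sum_{N\ge K}\beta_N^2\Big)^{1/2}.
\]
We write $\beta_K(u)$ and $\eps_K(u)$ when necessary. Note that $\beta_K\lesssim\beta_{2K}$ and $\beta_K^*\lesssim\eps_K$. Let $X(I)$ be the space of such $u$ for which the norm $\eps_1(u)$ is finite. By \eqref{equiv}, $X(I)\subset C(I;H^{-1/2})$.

The next lemma is the only place in Sections~\ref{s:prelim}--\ref{s:generic} where we use $\gamma\neq0$. It requires no smoothness of the symbol.

\begin{lemma}\label{l:tri}
Let $u_j=\Pi_{N_j}u_j\in X(I)$ with $N_1,N_2,N_3\le N$. Suppose that $B$ vanishes unless $|\xi|\le2K$ and $\max\{|\xi-\xi_1|,|\xi-\xi_3|\}\ge N/16$. Then for every interval $J\subset I$,
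\[
\|\cT_B(u_1,u_2,u_3)\|_{L^1(J;L^2)}\lesssim K^{1/2}\big(|J|+N^{-1}\big)\|B\|_{\infty}\prod_j\|u_j\|_{N_j}.
\]
\end{lemma}

\begin{proof}
After splitting $B$ and using the symmetry in $\xi_1,\xi_3$, we may assume that $|\xi-\xi_3|\ge N/16$ on its support.

First consider free waves $u_j=e^{i\gamma t\Delta}f_j$, and fix $\xi$. Up to a constant and a unimodular factor, the Fourier transform of $\cT_B(u_1,u_2,u_3)$ equals
\[
\int\wh f_3(\xi_3)\bigg[\int e^{2i\gamma t(\xi-\xi_1)(\xi-\xi_3)}B\,\wh f_1(\xi_1)\overline{\wh f_2(\xi_1+\xi_3-\xi)}\,d\xi_1\bigg]d\xi_3 .
\]
By Plancherel's theorem in $t$, the $L^2_t(\R)$ norm of the bracket is at most
\[
CN^{-1/2}\|B\|_\infty\big\|\wh f_1(\cdot)\,\wh f_2(\cdot+\xi_3-\xi)\big\|_2.
\]
We apply Minkowski's inequality and Cauchy--Schwarz in $\xi_3$, and then take the $L^2$ norm over $|\xi|\le2K$. This bounds the $L^2_{t,x}$ norm by $C(K/N)^{1/2}\|B\|_\infty\prod\|f_j\|_2$. On an interval $J'$ of length at most $1/N$, the $L^1_tL^2_x$ norm is therefore at most $CK^{1/2}N^{-1}\|B\|_\infty\prod\|f_j\|_2$.

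In general, if $t_0$ is the left endpoint of $J'\subset I$, then for $t\in J'$,
\[
u_j(t)=e^{i\gamma(t-t_0)\Delta}u_j(t_0)-i\int_{J'}\mathbf 1_{t'<t}\,e^{i\gamma(t-t')\Delta}\cL u_j(t')\,dt' .
\]
By Minkowski's inequality, the same bound holds on $J'$ with $\|u_j\|_{N_j}$ in place of $\|f_j\|_2$. To conclude, cover $J$ by at most $N|J|+1$ such intervals.
\end{proof}

\section{The nonlinearity below $L^2$}
In this section we define $\cN(u)$ for rough $u$. We begin with a decomposition that will also be used for the a priori bounds.

\subsection{Frequency decomposition}\label{s:dec}
Fix $K$. Set $Q_{4K}=\Pi_{4K}$, and $Q_N=\Pi_N-\Pi_{N/2}$ for $N\ge8K$. Given a trilinear expression with output frequency $|\xi|\le2K$, we expand it into terms with inputs $Q_{N_1}u,Q_{N_2}u,Q_{N_3}u$. Let $N_-\le N_0\le N_+$ be the increasing rearrangement of $N_1,N_2,N_3$. The terms with $N_+\le32K$ add up to the {\em low part}, in which all three inputs equal $\Pi_{32K}u$. We call the others {\em high terms}.

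A high term vanishes unless $N_+/2<2K+2N_0\le\frac52N_0$, so we may assume $N_0\ge N_+/4$. Moreover, $|\xi-\xi_j|\ge N_j/4$ whenever $N_j\ge8K$. Since $\max\{N_1,N_3\}\ge N_0$, the frequencies in a high term satisfy
\begin{equation}\label{geom}
\max\{|\xi-\xi_1|,|\xi-\xi_3|\}\ge\tfrac1{16}N_+,\qquad (K+|\xi-\xi_1|)(K+|\xi-\xi_3|)\gtrsim N_-N_+ .
\end{equation}
By \eqref{Omega} and \eqref{m}, they also satisfy
\begin{equation}\label{mhigh}
|m(\Omega)|\lesssim(N_-N_+)^{-1}\qquad\text{if }N_->4K.
\end{equation}

If instead $N_-=4K$, we argue by duality. We pair the test function with one of the two high-frequency inputs and the low-frequency input with the other. Two applications of \eqref{bil} give
\begin{equation}\label{xpm}
\|\Pi_K\cN(Q_{N_1}f,Q_{N_2}f,Q_{N_3}f)\|_2\lesssim N_+^{-1}\prod_j\|Q_{N_j}f\|_2\qquad\text{if }N_-=4K.
\end{equation}
Finally, because $N_0\sim N_+$, each high term obeys
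\begin{equation}\label{prod}
\prod_j\|Q_{N_j}u\|_{N_j}\lesssim N_-^{1/2}N_+\,\beta_{N_-}\beta_{N_+}^2 .
\end{equation}

\subsection{Nonlinear estimates}
\begin{proposition}\label{p:N}
Let $u\in X(I)$. For each $K$, the functions $\Pi_K\cN(\Pi_Ru)$ converge in $L^1(I;L^2)$ as $R\to\infty$. We denote the limit by $\Pi_K\cN(u)$. For $|J|\le1/K$ and $R\ge32K$,
\begin{align}
\|\Pi_K\cN(u)\|_{L^1(J;L^2)}&\lesssim K^{1/2}\beta_K^*\eps_K^2,\label{N1}\\
\|\Pi_K\cN(u)-\Pi_K\cN(\Pi_Ru)\|_{L^1(J;L^2)}&\lesssim\beta_K^*\eps_R^2.\label{N2}
\end{align}
\end{proposition}

\begin{proof}
By \eqref{L2}, the low part contributes at most $CK^{-1}\|u\|_{32K}^3\lesssim K^{1/2}\beta_{32K}^3$. By \eqref{xpm} and \eqref{prod}, a high term with $N_-=4K$ contributes at most $CK^{-1/2}\beta_{4K}\beta_{N_+}^2$. For $N_->4K$ we use Lemma~\ref{l:tri} with \eqref{geom}, \eqref{mhigh}, and \eqref{prod}, and obtain the bound
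\[
K^{-1/2}(N_-N_+)^{-1}\cdot N_-^{1/2}N_+\beta_{N_-}\beta_{N_+}^2=K^{-1}\big(\tfrac K{N_-}\big)^{1/2}\beta_{N_-}\beta_{N_+}^2 .
\]
In both cases the high term is $O\big((K/N_-)^{1/2}\beta_{N_-}\beta_{N_+}^2\big)$. Those with $N_+>R$ therefore sum to $O(\beta_K^*\eps_R^2)$, and all the claims follow.
\end{proof}

\begin{definition}\label{d:sol}
A {\em solution} of \eqref{GT} on a compact interval $I$ is a function $u\in X(I)$ such that $\Pi_K\cL u+\Pi_K\cN(u)=0$ for every $K$. A {\em global solution} is a solution on every compact interval.
\end{definition}

Solutions on adjacent intervals may be joined if they agree at the common endpoint. The following lemma shows that above the endpoint the space $X$ imposes no restriction.

\begin{lemma}\label{l:sub}
Let $-\frac12<s<0$. Then $\cN$ extends to a continuous map $H^s\to\mathcal S'$, and for $R\ge32K$,
\begin{equation}\label{sub}
\|\Pi_K\cN(f)\|_2\lesssim_sK^{-3s}\|f\|_{H^s}^3,\qquad
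\|\Pi_K[\cN(f)-\cN(\Pi_Rf)]\|_2\lesssim_sK^{-s}R^{-1-2s}\|f\|_{H^s}^3 .
\end{equation}
A function $u\in C(I;H^s)$ is a solution if and only if it satisfies \eqref{GT} in distributions.
\end{lemma}

\begin{proof}
Let $\|f\|_{H^s}=1$. The low part is $O(K^{-3s})$ by \eqref{L2}. We claim that each high term is $O(K^{1/2}N_-^{-1/2-s}N_+^{-1-2s})$ in $L^2$. For $N_-=4K$ this is \eqref{xpm}. Otherwise, \eqref{mhigh} and Young's inequality bound its Fourier transform pointwise by $C(N_-N_+)^{-1}N_-^{1/2}\prod\|Q_{N_j}f\|_2$, which gives the claim. Summing proves \eqref{sub}, and continuity follows from the uniform convergence in \eqref{sub}.

If $u\in C(I;H^s)$ satisfies \eqref{GT} in distributions, then \eqref{sub} gives $\beta_K\lesssim_u K^{-(s+1/2)}+K^{-3(s+1/2)}$. Thus $u\in X(I)$. The two definitions of $\cN(u)$ agree, since both are limits of $\cN(\Pi_Ru)$.
\end{proof}

\section{A priori bounds}
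We now estimate the flux of mass past frequency $K$. We allow a forcing term, which will be needed in the compactness argument.

\begin{proposition}\label{p:flux}
Let $T\ge1$, $0\in I\subset[-T,T]$, and $u\in X(I)$. Put $e=\cL u+\cN(u)$ and $e_K=\|\Pi_{2K}e\|_{L^1(I;L^2)}$. Then
\begin{equation}\label{master}
\beta_K\lesssim K^{-1/2}\|\Pi_{2K}u(0)\|_2+\big(\sqrt T\eps_K+\eps_K^2\big)\beta_K^*+e_K+\sqrt{\beta_{2K}e_K}.
\end{equation}
\end{proposition}

\begin{proof}
Let $a(\xi)=\varphi(\xi/K)$, where $\varphi$ is smooth and $\mathbf 1_{[-1,1]}\le\varphi\le\mathbf 1_{[-2,2]}$. The function $F(t)=\int a|\wh u(t)|^2$ is absolutely continuous, and
\begin{equation}\label{Fdot}
F'=-2\Im\jb{\cN(u),a(D)u}+2\Im\jb{e,a(D)u}.
\end{equation}
By Proposition~\ref{p:N}, it suffices to estimate the first term with $u$ replaced by $v=\Pi_Ru$, uniformly in large $R$.

Write $\xi_4=\xi$. On the hyperplane $\xi_1+\xi_3=\xi_2+\xi_4$, let
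\[
G=\Im\Big[m(\Omega)\wh v(\xi_1)\overline{\wh v(\xi_2)}\wh v(\xi_3)\overline{\wh v(\xi_4)}\Big],\qquad b=a(\xi_4)-a(\xi_1)+a(\xi_2)-a(\xi_3).
\]
Both $G$ and $b$ are invariant under $\xi_1\leftrightarrow\xi_3$ and under $\xi_2\leftrightarrow\xi_4$. By \eqref{m}, both change sign under $(\xi_1,\xi_3)\leftrightarrow(\xi_2,\xi_4)$. These symmetries act transitively on the four indices. Also, $b$ vanishes unless the number $\nu=\#\{j:|\xi_j|\le2K\}$ is positive. Hence
\[
\int a(\xi_4)G=\frac14\int bG=\int\frac{\mathbf 1_{|\xi_4|\le2K}}{\nu}\,bG .
\]
In other words, $\Im\jb{\cN(v),a(D)v}=\Im\jb{\cT_B(v),v}$ for the symbol $B=\nu^{-1}\mathbf 1_{|\xi|\le2K}\,b\,m(\Omega)$.

With $p=\xi_1-\xi$ and $q=\xi_3-\xi$, the factor $b$ is a second difference:
\[
|b|=|a(\xi)-a(\xi+p)-a(\xi+q)+a(\xi+p+q)|\lesssim\min\{1,|p|/K\}\min\{1,|q|/K\}.
\]
Since $|m(\Omega)|\le|pq|^{-1}$, we arrive at the key bound
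\begin{equation}\label{B}
|B|\lesssim\frac{\mathbf 1_{|\xi|\le2K}}{(K+|\xi-\xi_1|)(K+|\xi-\xi_3|)}.
\end{equation}

We decompose $\cT_B(v)$ as in Section~\ref{s:dec}. By \eqref{B} and Young's inequality, the low part has $L^2$ norm at most $CK^{-2}\cdot K\|u\|_{32K}^3\lesssim K^{1/2}\beta_{32K}^3$ at each time. In every high term, \eqref{geom} and \eqref{B} give $|B|\lesssim(N_-N_+)^{-1}$. By Lemma~\ref{l:tri} and \eqref{prod}, its $L^1(I;L^2)$ norm is $O\big(T(K/N_-)^{1/2}\beta_{N_-}\beta_{N_+}^2\big)$. Summing, we find
\[
\|\cT_B(v)\|_{L^1(I;L^2)}\lesssim TK^{1/2}\beta_K^*\eps_K^2 .
\]
We pair this with $\Pi_{2K}v$, whose $L^2$ norm is $O(K^{1/2}\beta_K^*)$, and integrate \eqref{Fdot}:
\[
K^{-1}\sup_I\|\Pi_Ku\|_2^2\lesssim K^{-1}\|\Pi_{2K}u(0)\|_2^2+T\eps_K^2(\beta_K^*)^2+\beta_{2K}e_K .
\]
This controls the first half of $\|u\|_K$. The second half is controlled by \eqref{N1}, since $\cL u=e-\cN(u)$.
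\end{proof}

The right side of \eqref{master} involves only frequencies at or above $K$. We solve such inequalities with an elementary lemma.

\begin{lemma}\label{l:seq}
There is $\eta_0>0$ with the following property. Suppose that $(x_K)_{K\ge\kappa}$ is bounded and nonnegative, and that $x_K\le y_K+\eta_0\sum_{N\ge K}(K/N)^{1/2}x_N$ for all $K\geq\kappa$. Then $x_K\le2\sup_{N\ge K}(K/N)^{1/4}y_N$.
\end{lemma}

\begin{proof}
Let $\tilde x_K=\sup_{N\ge K}(K/N)^{1/4}x_N<\infty$, and define $\tilde y_K$ in the same way. With $C_1=\sum_{j\ge0}2^{-j/4}$, the hypothesis gives $x_N\le y_N+\eta_0C_1\tilde x_N$. Since $(K/N)^{1/4}\tilde x_N\le\tilde x_K$ for $N\ge K$, it follows that $\tilde x_K\le\tilde y_K+\eta_0C_1\tilde x_K$. Take $\eta_0=1/(2C_1)$.
\end{proof}

\begin{proposition}\label{p:apriori}
Let $u$ be a solution on $I$, where $0\in I\subset[-T,T]$ and $T\ge1$. If $u_0=u(0)$ satisfies \eqref{small} with $\eta_*$ small enough, then
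\begin{equation}\label{env}
\|u\|_K\lesssim\sup_{N\ge K}\big(\tfrac KN\big)^{3/4}\|\Pi_Nu_0\|_2\qquad\text{for all }K\ge\kappa .
\end{equation}
Consequently, for $-\frac12\le s<0$ and $R\ge\kappa$,
\begin{equation}\label{tail}
\sum_{K\ge R}K^{2s}\|u\|_K^2\lesssim_s\int(R+|\xi|)^{2s}|\wh u_0(\xi)|^2d\xi .
\end{equation}
\end{proposition}

\begin{proof}
First, \eqref{env} implies \eqref{tail}. Indeed, bound the square of the supremum by the sum of squares, interchange the sums using $\frac32+2s>0$, and apply \eqref{equiv}.

Let $E(\tau)$ be the quantity $\eps_\kappa$ computed on $I\cap[-\tau,\tau]$. It is continuous in $\tau$ by dominated convergence, and $TE(0)^2\lesssim\eta_*$ by \eqref{equiv} and \eqref{small}. Fix $\eta=\eta(\gamma)>0$ so small that, whenever $\sqrt TE(\tau)\le\eta$, the coefficient of $\beta_K^*$ in \eqref{master} is at most $\eta_0$ for all $K\ge\kappa$.

For such $\tau$, Lemma~\ref{l:seq} gives \eqref{env} on $I\cap[-\tau,\tau]$. Then \eqref{tail} with $s=-\frac12$ gives $TE(\tau)^2\le C\eta_*$. If $\eta_*$ is small compared with $\eta^2$, continuity shows that $\sqrt TE(\tau)\le\eta$ for all $\tau$.
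\end{proof}

\section{Generic well-posedness}\label{s:generic}
\subsection{Compactness of solutions}
A priori bounds prevent mass from escaping to high frequencies. We must also show that none escapes to spatial infinity. The idea is that any escaping part would itself be an approximate solution with zero initial data, to which Proposition~\ref{p:flux} applies.

\begin{proposition}\label{p:compact}
Let $-\frac12\le s<0$, $T\geq1$, and $I=[-T,T]$. Let $u_n$ be solutions on $I$ with $u_n(0)\to u_0$ in $H^s$. Then a subsequence converges in $C(I;H^s)$ to a solution with initial data $u_0$.
\end{proposition}

\begin{proof}
\emph{Step 1: A weak limit.} Since the data converge, one value of $\kappa$ gives \eqref{small} for all $n$. By \eqref{tail}, the sequence $u_n$ is bounded in $X(I)$ and
\begin{equation}\label{unif}
\lim_{R\to\infty}\sup_n\sum_{K\ge R}K^{2s}\|u_n\|_K^2=0 .
\end{equation}
In particular, $\sup_n\eps_R(u_n)\to0$. By \eqref{N2}, $\Pi_K\cN(u_n)$ is approximated in $L^1(I;L^2)$, uniformly in $n$, by $\Pi_K\cN(\Pi_Ru_n)$. For fixed $R$ the latter is bounded in $L^\infty(I;L^2)$. Hence, for each $K$, the functions $t\mapsto\|\Pi_K\cL u_n(t)\|_2$ are uniformly integrable.

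By the Arzel\`a--Ascoli theorem, we may pass to a subsequence along which $\Pi_Ku_n(t)\rightharpoonup\Pi_Ku(t)$ in $L^2$ for every $K$ and $t$. Uniform integrability shows that $\Pi_Ku$ is absolutely continuous. Note that $\|\Pi_K\cL u\|_{L^1(J;L^2)}$ is the total variation of $e^{-i\gamma t\Delta}\Pi_Ku$ on $J$. Lower semicontinuity then gives $\|u\|_K\le\liminf\|u_n\|_K$. Thus $u\in X(I)$, and $r_n=u_n-u$ is bounded in $X(I)$ and satisfies \eqref{unif}.

\emph{Step 2: Decoupling.} Fix $R$, $t$, and $\sigma$. The functions $e^{i\sigma\Delta}\Pi_Rr_n(t)$ are uniformly bounded in $L^2\cap L^\infty$ and tend to zero pointwise. Their cubic powers therefore tend to zero weakly in $L^2$. By dominated convergence, any cubic product containing both this function and $e^{i\sigma\Delta}\Pi_Ru(t)\in L^2$ tends to zero strongly in $L^2$.

We integrate in $\sigma$ and $t$, and then let $R\to\infty$ using \eqref{N2}. For each $K$, this shows that $\Pi_K\cN(r_n)\rightharpoonup0$ when tested against $L^\infty(I;L^2)$, and that
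\begin{equation}\label{BL}
\Pi_K\big[\cN(u_n)-\cN(u)-\cN(r_n)\big]\to0\qquad\text{in }L^1(I;L^2).
\end{equation}
Passing to the limit in the Duhamel formula for $\Pi_Ku_n$, we see that $u$ is a solution with data $u_0$. Then \eqref{BL} says that $\Pi_K[\cL r_n+\cN(r_n)]\to0$ in $L^1(I;L^2)$.

\emph{Step 3: Strong convergence.} Apply \eqref{master} to $r_n$. By \eqref{unif}, after enlarging $\kappa$, the coefficient of $\beta_K^*$ is at most $\eta_0$ for all $n$ and $K\ge\kappa$. For fixed $K$, the other terms on the right tend to zero. Hence the bounded sequence $x_K=\limsup_n\beta_K(r_n)$ satisfies
\[
x_K\le\eta_0\sum_{N\ge K}(K/N)^{1/2}x_N\qquad(K\ge\kappa).
\]
Lemma~\ref{l:seq} gives $x_K=0$ for $K\ge\kappa$, and so for all $K$. With \eqref{unif} and \eqref{equiv}, this proves that $r_n\to0$ in $C(I;H^s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:exist}]
By Lemma~\ref{l:sub}, the $L^2$ solutions $S(t)\Pi_Ku_0$ are solutions in the sense of Definition~\ref{d:sol}. Proposition~\ref{p:compact} and a diagonal argument in $T$ produce a global solution. For any solution, \eqref{tail} and \eqref{equiv} give both continuity in $H^s$ and the bound \eqref{bound}.
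\end{proof}

\subsection{Proof of Theorem~\ref{t:generic}}
For $f\in H^{-1/2}$ and $T\ge1$, let $\Sigma_T(f)$ be the set of solutions on $[-T,T]$ with data $f$. Let $\omega_T(f)$ be its diameter in $C([-T,T];H^{-1/2})$, and define
\[
\tilde\omega_T(f)=\sup\big\{\omega_T(u(t)):u\in\Sigma_T(f),\ |t|\le T\big\},\qquad
\cG=\{f:\tilde\omega_T(f)=0\text{ for all }T\in\mathbb N\}.
\]

\begin{proof}[Proof of {\upshape(a)--(c)}]
Every solution extends to a global one, by Theorem~\ref{t:exist}. So $f\in\cG$ precisely when $f$ has only one solution and the same is true of every value of that solution. This gives (b). Part (c) then follows by applying Proposition~\ref{p:compact} to subsequences.

Suppose that $f_n\to f$ in $H^{-1/2}$. By Proposition~\ref{p:compact}, any pairs $u_n,v_n\in\Sigma_T(f_n)$ have a subsequence converging to a pair in $\Sigma_T(f)$. Thus $\omega_T$ is upper semicontinuous. If also $|t_n|\le T$, then along a further subsequence $u_n(t_n)\to u(t)$ for some $u\in\Sigma_T(f)$ and $|t|\le T$. Hence $\tilde\omega_T$ is upper semicontinuous too. It follows that
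\[
\cG=\bigcap_{T,k\in\mathbb N}\{\tilde\omega_T<1/k\}
\]
is a $G_\delta$ subset of $H^{-1/2}$, and that $\cG\cap H^s$ is a $G_\delta$ subset of $H^s$.

Finally, let $u_0\in L^2$. By \eqref{env}, every solution satisfies $\|\Pi_Ku(t)\|_2\lesssim\|u_0\|_2$ for all large $K$. It therefore lies in $L^\infty_tL^2$, where uniqueness holds. Thus $L^2\subset\cG$, and $\cG\cap H^s$ is dense in $H^s$.
\end{proof}

\begin{proof}[Proof of {\upshape(d)}]
Let $u,v$ be solutions on $[-T,T]$ with data $u_0$. By \eqref{yud}, there are $\Lambda\ge1$ and arbitrarily large $R$ with $\|\Pi_{R^3}u_0\|_2^2\le\Lambda\log R$. For $N>R^3$ we have
\[
(R/N)^{3/4}\|\Pi_Nu_0\|_2\lesssim R^{-3(s+1/2)}\|u_0\|_{H^s}.
\]
So for all large $R$ in this sequence, \eqref{env} gives
\begin{equation}\label{logmass}
\sup_{|t|\le T}\big(\|\Pi_Ru(t)\|_2^2+\|\Pi_Rv(t)\|_2^2\big)\lesssim\Lambda\log R .
\end{equation}
In particular, \eqref{yud} holds for each $u(t)$. It therefore suffices to prove that $u=v$.

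Fix $\theta\in(-s,\frac12)$. Set $D_K(t)=\|\Pi_K(u-v)(t)\|_2$ and $Z(t)=\max_{K\le R}K^{-\theta}D_K(t)$. Let $K\le R/32$. We expand $\Pi_K[\cN(\Pi_Ru)-\cN(\Pi_Rv)]$ into three trilinear terms, and split the factor $\Pi_R(u-v)$ using the projections $Q_N$. For $N=4K$ we use \eqref{L2}. For $N\ge8K$ we pair this factor with the test function in \eqref{bil}, and place the other two factors in $L^4$ by \eqref{Str}. With \eqref{logmass}, we obtain
\[
\|\Pi_K[\cN(\Pi_Ru)-\cN(\Pi_Rv)]\|_2\lesssim\Lambda\log R\,\Big(D_{4K}+\sum_{8K\le N\le R}N^{-1/2}D_N\Big)\lesssim_\theta\Lambda\log R\cdot K^\theta Z .
\]
By \eqref{sub}, removing the truncation $\Pi_R$ costs $O(K^{-s}R^{-1-2s})$. For $R/32<K\le R$, the $H^s$ bounds give $K^{-\theta}D_K=O(R^{-s-\theta})$. Here the constants may depend on $u$ and $v$, but not on $R$.

Let $\mu=\min\{1+2s,s+\theta\}>0$. If $u(t_0)=v(t_0)$, then Duhamel's formula and Gronwall's inequality yield
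\[
Z(t)\le C(u,v,T)\,R^{-\mu+C_0\Lambda|t-t_0|},\qquad C_0=C_0(\gamma,\theta).
\]
Letting $R\to\infty$ shows that $u=v$ for $|t-t_0|<\mu/(C_0\Lambda)$. Finitely many such steps cover $[-T,T]$.
\end{proof}

\section{Failure of well-posedness below the critical regularity}
In this section we prove Theorem~\ref{t:sharp}. We first compute the effect of a long high-frequency pulse on a smooth solution.

\begin{lemma}\label{l:phase}
Let $s<-\frac12$ and $T>0$. Let $v_0$ and $\chi$ be Schwartz functions with $\chi$ real, and set
\[
g_N(x)=e^{iNx}\chi(x/N),\qquad\Theta(t)=2\int_0^t\int_0^1\chi(-2\gamma t'-2\sigma)^2\,d\sigma\,dt'.
\]
As $N\to\infty$, we have $g_N\to0$ in $H^s$ and $S(t)(v_0+g_N)\to e^{i\Theta(t)}S(t)v_0$ in $C([0,T];H^s)$.
\end{lemma}

\begin{proof}
Put $\psi(t,y)=\chi(y)e^{it\chi(y)^2}$ and $h(t,x)=\psi(t,x/N-2\gamma t)$. Our approximate solution is $U=V+G$, where
\[
V=e^{i\Theta(t)}S(t)v_0\in C_tH^1,\qquad G=e^{i(Nx-\gamma N^2t)}h .
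\]
Since $|\wh G(t,N+\eta/N)|=N|\wh\psi(t,\eta)|$, we have $\|\wh G\|_1=O(1)$ and $\|G\|_{H^s}=O(N^{s+1/2})$, uniformly on $[0,T]$. We claim that
\begin{equation}\label{resid}
\cL U+\cN(U)\to0\qquad\text{in }L^1([0,T];L^2).
\end{equation}
All the errors below are bounded uniformly in $t$ and $N$, so it suffices to treat a fixed $t$.

\emph{Self-interactions.} We have $\cL V+\cN(V)=-\Theta'V$. Also,
\[
\cL G+\cN(G)=e^{i(Nx-\gamma N^2t)}\big[\gamma h_{xx}+\cN(h)-|h|^2h\big],
\]
because $\Omega$ is unchanged by a common shift of all frequencies. This is $O(N^{-3/2})$ in $L^2$. Indeed, $\|\wh h\|_1=O(1)$, while $\|e^{i\sigma\Delta}f-f\|_2\le\|f_{xx}\|_2=O(N^{-3/2})$ for $|\sigma|\le1$ and for $f=h$ or $f=|h|^2h$.

\emph{Cross-phase modulation.} Uniformly in $x$ and $\sigma\in[0,1]$,
\[
|e^{i\sigma\Delta}G|^2=\chi(x/N-2\gamma t-2\sigma)^2+O(N^{-2}).
\]
By dominated convergence, $\cN(G,G,V)+\cN(V,G,G)\to\Theta'V$ in $L^2$. This cancels the error from $V$.

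\emph{Remaining terms.} These are $\cN(G,V,G)$, $\cN(V,G,V)$, $\cN(V,V,G)$, and $\cN(G,V,V)$. Write the frequency of each factor $G$ as $N+\eta/N$. We use Minkowski's inequality, placing one factor $\wh V$ in $L^2$ and the other two Fourier transforms in $L^1$. By the last expression in \eqref{Omega}, in each of the four terms $|\Omega|\to\infty$ for almost every choice of the variables $\eta$ and the frequencies of $V$. Thus $m(\Omega)\to0$, and each term tends to zero in $L^2$ by dominated convergence. This proves \eqref{resid}.

Now let $z=S(t)(v_0+g_N)-U$, so that $z(0)=0$. Since $\|e^{i\sigma\Delta}U\|_\infty\le\|\wh U\|_1=O(1)$, the estimates \eqref{Str} give
\[
\|\cN(U+z)-\cN(U)\|_2\lesssim(\|\wh U\|_1+\|z\|_2)^2\|z\|_2 .
\]
By \eqref{resid}, Gronwall's inequality, and a continuity argument, $z\to0$ in $C([0,T];L^2)$. As $G\to0$ in $C([0,T];H^s)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
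Given $\phi\in C_c^\infty$ and $f\in L^2$, write $\Phi(f)$ for the function $t\mapsto\jb{S(t)f,\phi}$. Let $\wh v_0\in C_c^\infty$ and $T>0$. Choose $t_0\in(0,T]$ with $|\Phi(v_0)(t_0)|\ge\frac12|\jb{v_0,\phi}|$. Take a real, nonzero $\chi$ with $\wh\chi\in C_c^\infty$. It is analytic, so $\Theta(t_0)>0$, and after multiplying $\chi$ by a constant we have $\Theta(t_0)=\pi$. Lemma~\ref{l:phase} gives
\begin{equation}\label{osc}
\liminf_{N\to\infty}\|\Phi(v_0+g_N)-\Phi(v_0)\|_{C[0,T]}\ge|\jb{v_0,\phi}| .
\end{equation}

For (a), choose $\phi$ with $\jb{u_0,\phi}=2$, and choose $v_n\to u_0$ in $H^s$ with $\wh v_n\in C_c^\infty$. By \eqref{osc}, for all large $n$ there is a Schwartz function $\tilde v_n$ with
\[
\|\tilde v_n-v_n\|_{H^s}\le1/n\qquad\text{and}\qquad\|\Phi(\tilde v_n)-\Phi(v_n)\|_{C[0,T]}\ge1.
\]
Interlace the two sequences.

For (b), fix $\phi\ne0$. For $k,n\in\mathbb N$, let $O_{k,n}$ be the set of $f\in H^s$ for which there are dyadic $K,K'\ge n$ with
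\[
\|\Phi(\Pi_Kf)-\Phi(\Pi_{K'}f)\|_{C[0,1/k]}>\tfrac12|\jb{f,\phi}|>0 .
\]
This set is open, since $\Pi_K:H^s\to L^2$ is continuous. To see that it is dense, take $v_0$ with $\wh v_0\in C_c^\infty$ and $\jb{v_0,\phi}\ne0$. Choose $K\ge n$ with $\Pi_Kv_0=v_0$. For large $N$, the function $f=v_0+g_N$ satisfies $\Pi_Kf=v_0$, and $\Pi_{K'}f=f$ for large $K'$. So $f\in O_{k,n}$ by \eqref{osc}, and $f\to v_0$ in $H^s$ as $N\to\infty$.

By Baire's theorem, $\bigcap_{k,n}O_{k,n}$ is a dense $G_\delta$ set. For $u_0$ in this set, $\Phi(\Pi_Ku_0)$ is not Cauchy in $C[0,T]$ for any $T>0$.
\end{proof}

\section{Norm inflation}
\subsection{Convergence of the Picard series}
Fix $N\ge1$ and let $\|f\|_W=\|\jb{\xi/N}\wh f\,\|_\infty$. Note that $W\subset L^2$.

\begin{lemma}\label{l:W}
For $0<\eta<1$, we have $\|\cN(f_1,f_2,f_3)\|_W\lesssim_\eta N^\eta\prod_j\|f_j\|_W$.
\end{lemma}

\begin{proof}
Write $(\xi_1,\xi_2,\xi_3)=(\xi+p,\xi+p+q,\xi+q)$ and $\theta=1-\eta/2$. Then $|m(\Omega)|\le|p|^{-\theta}|q|^{-\theta}$. The weight $\jb{\xi/N}$ is absorbed by the weight of the largest input frequency. Two of the factors $\jb{\xi_j/N}^{-1}$ remain. Whichever two they are, we may integrate in $p$ and $q$, in a suitable order, using
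\[
\sup_{c\in\R}\int|p|^{-\theta}\jb{(p+c)/N}^{-1}dp\lesssim_\theta N^{1-\theta}.\qedhere
\]
\end{proof}

Expand $e^{-i\gamma t\Delta}S(t)f=f+\Xi(f)+\mathcal R(f)$, where $\Xi(f)$ is the cubic Picard iterate:
\begin{equation}\label{Xi}
\wh{\Xi(f)}(t,\xi)=\frac i{2\pi}\iint m(\Omega)\Big(\int_0^te^{i\gamma t'\Omega}dt'\Big)\wh f(\xi_1)\overline{\wh f(\xi_2)}\wh f(\xi_3)\,d\xi_1d\xi_3 .
\end{equation}
Suppose that $\|f\|_W,\|\tilde f\|_W\le\rho$ and that $\lambda=tN^\eta\rho^2$ is small. By Lemma~\ref{l:W}, Picard iteration converges in $W$ on $[0,t]$, and the limit is the $L^2$ solution. The nonlinear part $\Xi+\mathcal R$ has size $O(\lambda\rho)$ and Lipschitz constant $O(\lambda)$. Substituting once more into Duhamel's formula gives
\begin{equation}\label{rem}
\|\mathcal R(f)-\mathcal R(\tilde f)\|_W\lesssim_\eta\lambda^2\|f-\tilde f\|_W .
\end{equation}

\subsection{Proof of Theorem~\ref{t:inflation}}
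Fix $0<\delta<\frac1{12}$ with $2s+2+6\delta<0$. For large $N$, let
\[
\wh f=A\mathbf 1_{[K,\frac32K]},\qquad\wh g=R\mathbf 1_{[N,\frac32N]},
\]
where
\[
K=N^{6\delta},\qquad A=N^{2\delta},\qquad R^2=N^{1+6\delta},\qquad t=N^{-1-7\delta}.
\]
Then $tR^2=tKN=N^{-\delta}$. Both data are small:
\[
\|f\|_{H^s}\sim AK^{s+1/2}\le N^{-\delta},\qquad\|g\|_{H^s}^2\sim N^{2s+2+6\delta}.
\]
We compare the solutions with data $f+g$ and $g$ at frequencies $0\le\xi\le1$.

At these frequencies $\wh f$, $\wh g$, and $\wh{\Xi(g)}$ vanish. The only contributions to $\Xi(f+g)$ come from the inputs $(f,g,g)$ and $(g,g,f)$, and these are equal. Consider the first. The variable $\xi_1$ ranges over $[K,\frac32K]$, and for each $\xi_1$ the variable $\xi_3$ ranges over an interval of length between $N/4$ and $N/2$. On this region $\Omega$ is positive and comparable to $KN$. It is also affine in $\xi_3$, with slope comparable to $K$. Hence
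\[
\iint\Im m(\Omega)\,d\xi_1d\xi_3=\iint\frac{1-\cos\Omega}{\Omega}\,d\xi_1d\xi_3\gtrsim1,\qquad\iint|m(\Omega)|\,d\xi_1d\xi_3\lesssim1 .
\]
The time integral in \eqref{Xi} equals $t(1+O(|\gamma|tKN))=t(1+o(1))$. Therefore
\[
|\wh{\Xi(f+g)}(t,\xi)|\gtrsim tAR^2=AN^{-\delta}\qquad(0\le\xi\le1).
\]

We now use \eqref{rem} with $\eta=\delta/4$ and $\rho\sim R$. It shows that the remainders for $f+g$ and $g$ differ by $O(AN^{-3\delta/2})$ in $W$. We conclude that
\[
\|S(t)(f+g)-S(t)g\|_{H^s}\gtrsim AN^{-\delta}=N^\delta .
\]
At least one of the two solutions thus has $H^s$ norm $\gtrsim N^\delta$ at time $t$. Letting $N\to\infty$ completes the proof.\qed

\subsection{Brief remark on the remaining cases}\label{s:open}
Two questions remain. The first is whether $\cG$ is all of $H^{-1/2}$. By Theorem~\ref{t:generic}(d), an exceptional datum in $H^s$ with $s>-\frac12$ would need $\|\Pi_Ku_0\|_2^2/\log K\to\infty$. In that regime, our estimates do not prevent exponential instabilities from carrying errors down from arbitrarily high frequencies. We do not know whether this happens.

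The second is whether norm inflation occurs for $-1\le s<-\frac12$. Any a priori bound in this range must use the net dispersion. Indeed, when $\gamma=0$ the condition $tKN\ll1$ is not needed above. The same proof, with $K=N^{1/2}$, $A=R=N^{2\delta}$, $t=N^{-5\delta}$, and $\delta$ small, then gives norm inflation for every $s<-\frac12$.

\end{document}
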